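\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Ge}{\mathcal{G}^{(\gamma)}_\varepsilon}
\newcommand{\Gb}{\overline{\mathcal{G}}{}^{(\gamma)}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\restr}{\mathbin{\llcorner}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dist}{dist}
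\newcommand{\step}[1]{\medskip\noindent{\sf Step #1.}}

\title[Phase-field Mumford-Shah functional with curvature]{The $\Gamma$-limit of the phase-field Mumford-Shah functional with curvature and the cost of junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a phase-field approximation of the planar Mumford-Shah functional with a nonconvex surface tension, a curvature term and a weight $\gamma$ on singular points. Babadjian, Buet and Goldman computed its $\Gamma$-limit at piecewise smooth cracks without balanced junctions, for $\gamma$ below a threshold depending on the crack. We compute it on all of $L^1$ and for every $\gamma>0$, when the weight of the area penalization grows more slowly than any power of $1/\eps$. For the remaining scalings we prove upper and lower bounds that can differ only through nonsymmetric junctions with at least six branches. We also show that a junction with at most five branches escapes the point energy if and only if it is a crossing. In particular, for all scalings the limit energy of the triple junction in the unit disc is $\min\{3+\gamma,6\}$, which answers a question of the same authors.
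\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A surface energy whose density is a nonconvex function of the normal is not lower semicontinuous. Adding the squared curvature restores compactness of the normals without convexifying the density. For cracks one must then also decide what tips, kinks and junctions cost. This leads to the functional
\begin{equation}\label{eq:sharp}
\int_{\Om\setminus\Gamma}|\nabla u|^2\,dx+\int_\Gamma\big(\phi(\nu_\Gamma)+|H_\Gamma|^2\big)\,d\HH^1+\gamma\,\HH^0(P),
\end{equation}
where $\Gamma$ is a finite union of curves with set of end points $P$ and $u\in H^1(\Om\setminus\Gamma)$. Its isotropic version comes from image segmentation \cite{Coscia,BM}, and the anisotropic one is considered in \cite{BBG} as a model of brittle fracture. Throughout, $\Om\subset\R^2$ is a bounded open set with Lipschitz boundary, $\gamma>0$, and $\phi:\S^1\to(0,\infty)$ is even and continuous.

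Braides and March \cite[Section 7]{BM} proposed to approximate \eqref{eq:sharp} by combining the Ambrosio-Tortorelli scheme \cite{AT} with De Giorgi's diffuse Willmore energy. Let $W(z)=(1-z^2)^2$, $c_0=\int_{-1}^1\sqrt{2W}$ and
\[
\mu_\eps[v]=\frac1{c_0}\Big(\frac\eps2|\nabla v|^2+\frac{W(v)}\eps\Big)\LL^2,\qquad
\alpha_\eps[v]=\frac1{c_0\eps}\Big(-\eps\Delta v+\frac{W'(v)}\eps\Big)^2\LL^2 .
\]
Set also $G_\eps[w]=\beta_\eps^{-1}\mu_\eps[w]+\beta_\eps\alpha_\eps[w]$. In the form given in \cite{BBG}, the approximating functional is
\begin{multline*}
\Ge(u,v,w)=\frac14\int_\Om(1+v)^2|\nabla u|^2\,dx+\frac12\int_\Om\phi_\eps(\nabla v)\,d\mu_\eps[v]+\frac18\int_\Om(1+w)^2\,d\alpha_\eps[v]\\
+\frac\gamma{4\pi}G_\eps[w](\Om)+\frac1{\eta_\eps}\int_\Om\big((1-v)^2+(1-w)^2\big)\,dx
\end{multline*}
on $H^1(\Om)\times[H^2(\Om)]^2$, and $+\infty$ elsewhere in $[L^1(\Om)]^3$. The parameters satisfy
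\begin{equation}\label{eq:scaling}
\eta_\eps\to0,\qquad \beta_\eps/\eta_\eps\to0,\qquad \eps|\log\eps|/\beta_\eps\to0 .
\end{equation}
We assume that the continuous functions $\phi_\eps$ lie between two fixed positive constants and that
\begin{equation}\label{eq:phieps}
\sup_{|z|\ge\delta/\eps}\big|\phi_\eps(z)-\phi(z/|z|)\big|\to0\qquad\text{for every }\delta>0.
\end{equation}
This covers the choice made in \cite{BBG}.

Babadjian, Buet and Goldman \cite[Theorem 1.4]{BBG} proved that the $\Gamma$-limit at $(u,1,1)$ equals \eqref{eq:sharp} with $\Gamma=J_u$, under three restrictions. The jump set must be a finite union of $\mathcal C^2$ curves, the tangent vectors must not add up to zero at any end point, and $\gamma$ must be smaller than a threshold depending on $u$. The second restriction excludes the $120^\circ$ triple junction. In \cite[Remark 4.1]{BBG} they ask whether its energy in the unit disc is $3$ or $3+\gamma$.

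\medskip

Our aim is to remove these three restrictions. We first describe the junctions that a phase field can form at no cost. A \emph{cone} is a finite sum $C=\sum_i m_i\delta_{e_i}$, with distinct $e_i\in\S^1$ and positive integers $m_i$. We identify it with the union of the rays $\R^+e_i$, counted $m_i$ times. Its number of branches is $|C|=\sum_im_i$. It is \emph{balanced} if $\sum_im_ie_i=0$, \emph{symmetric} if it is invariant under $e\mapsto-e$, and \emph{flat} if it is a multiple of a line. A \emph{net} is a stationary varifold in $\R^2$ which is a finite sum of segments and half-lines. The directions of its half-lines form its cone at infinity.

\begin{definition}
Let $\F_0$ be the set of blow-down cones of the nonconstant solutions of $\Delta U=W'(U)$ in $\R^2$ with linear energy growth (see Proposition \ref{prop:entire}). Let $\F_{k+1}$ be the set of cones at infinity of the nets whose nonflat tangent cones all belong to $\F_k$. These sets increase with $k$, and we put $\F_\infty=\bigcup_k\F_k$. A cone $C$ is \emph{free} if $2C\in\F_\infty$.
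\end{definition}

The factor $2$ appears because a diffuse crack is a thin strip with two sides. A \emph{crack} is a pair $(V,X)$, where $X\subset\Om$ is finite and $V$ is an integral $1$-varifold in $\Om\setminus X$ with first variation $-H_V\mu_V$ and
\[
\E(V):=\int\big(\phi(\nu_V)+|H_V|^2\big)\,d\mu_V<\infty .
\]
We write $K=X\cup\Supp(\mu_V)$. By Lemma \ref{lem:structure}, $V$ has a unique tangent cone $T_xV$ at each point. For $u\in L^1(\Om)$ and $1\le k\le\infty$ we define
\[
\Gb_k(u)=\inf\Big\{\int_{\Om\setminus K}|\nabla u|^2\,dx+\E(V)+\gamma\HH^0(X)\Big\},
\]
where the infimum runs over all cracks such that
\[
u\in H^1_{\rm loc}(\Om\setminus K)\qquad\text{and}\qquad 2T_xV\in\F_k\quad\text{for every }x\in K\setminus X .
\]
The set $K$ may be larger than $J_u$, as in the relaxation of the elastica \cite{BeMu}. Our first main result is the following.

\begin{theorem}\label{thm:main}
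Let $\gamma>0$ and $u\in L^1(\Om)$, and assume \eqref{eq:scaling}.

(i) {\bf Compactness and lower bound.} A sequence $(u_\eps,v_\eps,w_\eps)$ of bounded energy, with $u_\eps$ bounded in $L^2(\Om)$, is relatively compact in $[L^1(\Om)]^3$. For every sequence $(u_\eps,v_\eps,w_\eps)\to(u,1,1)$ in $[L^1(\Om)]^3$,
\[
\Gb_\infty(u)\le\liminf_{\eps\to0}\Ge(u_\eps,v_\eps,w_\eps).
\]

(ii) {\bf Upper bound.} Let $k\ge1$ be an integer such that $\eps^{b_k}/\eta_\eps\to0$, where $b_k=\frac{13}8(\frac58)^k$. This always holds for $k=1$. Then there exist $(\bar u_\eps,\bar v_\eps,\bar w_\eps)\to(u,1,1)$ in $[L^1(\Om)]^3$ with
\[
\limsup_{\eps\to0}\Ge(\bar u_\eps,\bar v_\eps,\bar w_\eps)\le\Gb_k(u).
\]

(iii) {\bf $\Gamma$-convergence.} If $\eps^b/\eta_\eps\to0$ for every $b>0$, then the conclusion of (ii) holds with $k=\infty$. Thus $\Ge$ $\Gamma$-converges in $[L^1(\Om)]^3$ to the functional equal to $\Gb_\infty(u)$ if $v=w=1$, and to $+\infty$ otherwise.
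\end{theorem}

The second result identifies the free junctions with few branches.

\begin{theorem}\label{thm:five}
Every free cone is balanced. If $C$ is symmetric, then $2C\in\F_1$. A cone with $|C|\le5$ is free if and only if it is symmetric.
\end{theorem}

So no junction with three or five branches is free, even if it is balanced. Together, the two theorems give explicit values at piecewise smooth cracks.

\begin{theorem}\label{thm:smooth}
Let $\Gamma\subset\overline\Om$ be a finite union of embedded $\mathcal C^2$ arcs that meet each other and $\partial\Om$ only at end points. Let $u\in SBV(\Om)$ satisfy $\nabla u\in L^2$ and $\HH^1(J_u\triangle\Gamma)=0$. For an end point $p\in\Om$, let $C_p$ be the cone of the outgoing unit tangents.

(i) There is $\gamma_0=\gamma_0(\Gamma,\Om,\phi)>0$ such that for $\gamma\le\gamma_0$,
\[
\Gb_\infty(u)=\int_\Om|\nabla u|^2\,dx+\int_\Gamma\big(\phi(\nu_\Gamma)+|H_\Gamma|^2\big)\,d\HH^1+\gamma\,\#\{p:\ C_p\text{ is not free}\}.
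\]
Suppose in addition that each balanced $C_p$ is symmetric or has at most five branches. Then the points counted are those where $C_p$ is not symmetric, and this value is the $\Gamma$-limit at $(u,1,1)$ under \eqref{eq:scaling} alone.

(ii) Let $\Om=B_1$ and $\phi\equiv1$. Let $\Gamma$ consist of three radii at $120^\circ$, and let $u$ take distinct constant values in the three sectors. Under \eqref{eq:scaling} and for every $\gamma>0$, the $\Gamma$-limit at $(u,1,1)$ equals $\min\{3+\gamma,6\}$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main}(iii) applies for instance to $\eta_\eps=1/|\log\eps|$. We do not know whether its conclusion holds for every $\eta_\eps$ allowed by \eqref{eq:scaling}. Our construction of a junction in $\F_k$ uses $k$ nested scales, and the phase $\{v=-1\}$ may then occupy an area of order $\eps^{b_k}$. By Theorem \ref{thm:five}, the bounds $\Gb_\infty$ and $\Gb_1$, which hold for all scalings, can differ only through nonsymmetric junctions with at least six branches.
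\end{remark}

Let us describe the proofs and their sources. The lower bound starts from the theorem of R\"oger and Sch\"atzle \cite{RS}. From \cite{BBG} we take the quantization of the point energy and the parity of the multiplicity. The additional point is a restriction on the tangent cones of the limit. It is known that saddle solutions \cite{DFP} let interfaces cross at no cost, see \cite{Mugnai,BMO}. Conversely, for critical points of bounded Morse index, Mantoulidis \cite{Mant} and Chodosh and Mantoulidis \cite{CM} analyze singular points by extracting entire solutions. We do the same for sequences of bounded energy, and need to know that an entire solution never has parallel ends. Wang \cite{Wang} proved this under a Morse index assumption, see also \cite{WW}. That assumption is not available here, and the Appendix gives a proof without it. Theorem \ref{thm:five} then follows by adding up the exterior angles of the convex hull of the nonsymmetric vertices.

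For the upper bound we approximate an arbitrary crack in energy by finite networks, creating no new junctions except crossings. This rests on a local description of varifolds with square integrable curvature. In the stationary case it goes back to Allard and Almgren \cite{AA}, and the tilt and flux estimates that we use have stationary counterparts in \cite{Bosch}. The displacement $u$ is carried along by the stability theory for planar Neumann problems \cite{CD,BV,DEP}. Away from the free junctions, our phase fields are built as in \cite{BBG,DMR}.

\medskip

Section \ref{sec:prelim} collects the results that we quote. Section \ref{sec:varifolds} deals with the structure and the approximation of cracks. Section \ref{sec:free} is about free junctions and contains the proof of Theorem \ref{thm:five}. Theorems \ref{thm:main} and \ref{thm:smooth} are proved in Section \ref{sec:gamma}, and the Appendix treats entire solutions.

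\section{Preliminaries}\label{sec:prelim}

The letters $\Lambda$ and $c$ denote large and small positive constants, which may change from line to line.

\subsection{Varifolds}
All varifolds are integral and one-dimensional, see \cite{Simon}. We write $\mu_V$, $\theta$, $\tau$ and $\nu_V$ for the weight, the multiplicity, a unit tangent and a unit normal. We say that $V$ has \emph{curvature in $L^2$} in an open set if there is $H=H_V\in L^2(\mu_V)$ such that
\[
\int\tau\cdot\partial_\tau Y\,d\mu_V=-\int H\cdot Y\,d\mu_V
\]
for all $\mathcal C^1$ fields $Y$ compactly supported in that set. We use Allard's compactness theorem \cite{Allard} and the fact that $H\perp\tau$ almost everywhere \cite[5.8]{Brakke}. We also use locality: the tangents and curvatures of two such varifolds agree almost everywhere on the set where both multiplicities are positive \cite{LM}.

Suppose that $V$ has curvature in $L^2$ in $B_r$, and let $\omega(y)=|\tau\cdot y^\perp|/|y|$. Testing with $(1/\max\{|y|,s\}-1/r)_+\,y$ and letting $s\to0$ gives the monotonicity identity
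\begin{equation}\label{eq:monoid}
2\Theta^1(\mu_V,0)=\int_{B_r}\Big(\frac1r-\frac{\omega^2}{|y|}-\Big(1-\frac{|y|}r\Big)H\cdot\frac y{|y|}\Big)\,d\mu_V .
\end{equation}
The density $\Theta^1$ is at least $1$ on the support, and $|H\cdot y|\le|H|\,\omega\,|y|$. Hence, if $x\in\Supp(\mu_V)$ and $V$ has curvature in $L^2$ in $B_r(x)$,
\begin{equation}\label{eq:mono}
2\le2\Theta^1(\mu_V,x)\le\frac{\mu_V(B_r(x))}r+\frac r4\int_{B_r(x)}|H|^2\,d\mu_V .
\end{equation}

\subsection{Phase fields}
For a sequence $v_\eps$ we abbreviate $\mu_\eps=\mu_\eps[v_\eps]$ and $\alpha_\eps=\alpha_\eps[v_\eps]$, and set
\[
f_\eps=-\eps\Delta v_\eps+\frac{W'(v_\eps)}\eps,\qquad\xi_\eps=\frac\eps2|\nabla v_\eps|^2-\frac{W(v_\eps)}\eps .
\]
Let $\nu_\eps$ be a Borel unit field equal to $\nabla v_\eps/|\nabla v_\eps|$ where $\nabla v_\eps\ne0$. Replacing $v_\eps$ by $v_\eps(x+r\,\cdot)$ and $\eps$ by $\eps/r$ multiplies the mass $\mu_\eps$ by $1/r$ and the mass $\alpha_\eps$ by $r$.

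\begin{theorem}\label{thm:RS}
Let $O\subset\R^2$ be open and let $\mu_\eps+\alpha_\eps$ be locally bounded in $O$ as $\eps\to0$. Along a subsequence there is a varifold $V$ in $O$, with curvature locally in $L^2$, such that:

(a) $\xi_\eps\to0$ in $L^1_{\rm loc}(O)$, and $\int\Phi(x,\nu_\eps)\,d\mu_\eps\to\int\Phi(x,\nu_V)\,d\mu_V$ for every $\Phi\in\mathcal C_c(O\times\S^1)$ even in $\nu$. For open sets $A\subset O$, $\int_A|H_V|^2\,d\mu_V\le\liminf\alpha_\eps(A)$.

(b) $|v_\eps|\to1$ locally uniformly in $O\setminus\Supp(\mu_V)$.

(c) If $v_\eps\to1$ in $L^1_{\rm loc}(O)$, the multiplicity of $V$ is even.
\end{theorem}

Part (a) is \cite[Theorems 4.1 and 5.1]{RS}, in the form of \cite[Theorem 2.3]{BBG}. Part (b) is due to \cite{NT}, see also \cite{DW} and \cite[Lemma 4.7]{BBG}. Part (c) is \cite[Proposition 4.8]{BBG}. The point energy is controlled by the next result, which is \cite[Proposition 4.5]{BBG}.

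\begin{proposition}\label{prop:point}
Let $B_r(x)\subset\Om$. If $w_\eps\to1$ in $L^1(\Om)$ and $\limsup G_\eps[w_\eps](B_r(x))<4\pi$, then $w_\eps\to1$ uniformly in $B_{r/2}(x)$.
\end{proposition}

We also need a standard estimate near the wells, and its consequence for the anisotropy.

\begin{lemma}\label{lem:wells}
For $0<\delta\le1/4$ and $\zeta\in\mathcal C^1_c(O)$,
\begin{equation}\label{eq:wells}
\int_{\{|v_\eps|\ge1-\delta\}}\zeta^2\,d\mu_\eps\le\Lambda\delta\int_{\{|v_\eps|<1-\delta\}}\zeta^2\,d\mu_\eps+\Lambda\eps^2\int\zeta^2\,d\alpha_\eps+\Lambda\eps^2\int|\nabla\zeta|^2\,d\mu_\eps .
\end{equation}
In the setting of Theorem \ref{thm:RS}, $\phi_\eps(\nabla v_\eps)\mu_\eps\wto\phi(\nu_V)\mu_V$ locally in $O$.
\end{lemma}

\begin{proof}
Let $g$ be continuous, equal to $W'$ outside $(-1+\delta,1-\delta)$ and linear inside. Then $gW'\ge g^2$ everywhere, $g'\ge-8\delta$ inside, and $g'\ge2$, $g^2\ge W$ outside. Multiplying $f_\eps$ by $\zeta^2g(v_\eps)$, integrating by parts and using Young's inequality, we get
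\[
\int\zeta^2\Big(\eps g'(v_\eps)|\nabla v_\eps|^2+\frac{g(v_\eps)^2}{2\eps}\Big)dx\le\int\big(\eps\zeta^2f_\eps^2+4\eps^3|\nabla v_\eps|^2|\nabla\zeta|^2\big)\,dx .
\]
This proves \eqref{eq:wells}. Where $|v_\eps|<1-\delta$ and $|\nabla v_\eps|\le\delta/\eps$, the density of $\mu_\eps$ is at most $3|\xi_\eps|/c_0$. Hence $\limsup\int_{\{|\nabla v_\eps|\le\delta/\eps\}}\zeta^2\,d\mu_\eps\le\Lambda\delta$. The last claim now follows from \eqref{eq:phieps} and Theorem \ref{thm:RS}(a).
\end{proof}

\subsection{Entire solutions}
Let $q(t)=\tanh(\sqrt2\,t)$ be the optimal profile. The following statement is proved in the Appendix.

\begin{proposition}\label{prop:entire}
Let $U$ be a nonconstant solution of $\Delta U=W'(U)$ in $\R^2$ with $\mu_1[U](B_R)\le\Lambda R$ for $R\geq1$. Then $\mu_\eps[U(\cdot/\eps)]$ converges to a balanced cone $\sum_{i=1}^n\delta_{e_i}$, where $n$ is even and the $e_i$ are distinct. In a sector around each $e_i$, the function $U$ differs from $\pm q(x\cdot e_i^\perp-a_i)$ by $O(e^{-c|x|})$, for some $a_i\in\R$. Outside these sectors it differs from $\pm1$ by $O(e^{-c|x|})$. The same bounds hold for two derivatives.
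\end{proposition}

By the theorem of Kowalczyk, Liu and Pacard \cite{KLP}, the union of any two distinct lines through the origin belongs to $\F_0$.

\subsection{Sobolev functions on cracked domains}
We use the following special case of \cite{BV}, see also \cite[Theorem 4.2]{DEP}. We write $\Om^c=\R^2\setminus\Om$.

\begin{theorem}\label{thm:mosco}
Let $K_n$ and $K$ be relatively closed, Lebesgue negligible subsets of $\Om$. Assume that the sets $K_n\cup\Om^c$ have a bounded number of connected components and converge to $K\cup\Om^c$ in the Hausdorff distance. Then for every $u\in H^1(\Om\setminus K)$ there are $u_n\in H^1(\Om\setminus K_n)$ with $u_n\to u$ and $\nabla u_n\to\nabla u$ strongly in $L^2(\Om)$.
\end{theorem}

\section{Varifolds with square integrable curvature}\label{sec:varifolds}

\subsection{Local structure}

\begin{definition}
Fix orthonormal coordinates $(t,s)$ and an open interval $I$. A \emph{bundle} of $m$ graphs over $I$ is a varifold which is the sum of the graphs of $1$-Lipschitz functions $f_1\le\dots\le f_m$ on $I$, and which has curvature in $L^2$ in $I\times\R$.
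\end{definition}

The individual graphs may have corners. We orient $\tau=(\tau_1,\tau_2)$ so that $\tau_1>0$, and test the first variation with fields depending only on $t$. By the coarea formula, the \emph{flux} $F$ is absolutely continuous, where
\begin{equation}\label{eq:flux}
F(t)=\sum_{y\in\{t\}\times\R}\theta(y)\tau(y),\qquad F'(t)=\sum_{y\in\{t\}\times\R}\frac{\theta(y)H(y)}{\tau_1(y)} .
\end{equation}
The same holds for any varifold with curvature in $L^2$ and $\tau_1\geq c>0$, restricted to a rectangle whose horizontal sides avoid the support.

\begin{lemma}\label{lem:structure}
Let $V$ have finite mass and curvature in $L^2$ in a punctured ball centered at $x$. Then either $V$ vanishes near $x$, or its blow-ups at $x$ converge to a cone $T_xV=\sum_im_i\delta_{e_i}$. In the second case $V$ is, near $x$, a sum of bundles with disjoint supports. The $i$-th bundle consists of $m_i$ graphs over the ray $x+\R^+e_i$, which start from $x$ and whose slopes tend to zero at $x$.

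Moreover, a nonzero stationary varifold in $\R^2$ with $\mu_V(B_R)\le\Lambda R$ for $R\ge1$ is a net.
\end{lemma}

\begin{proof}
Take $x=0$ and write $\mu=\mu_V$.

\step1 We prove that the blow-ups converge. Let $\psi$ be smooth and nondecreasing, equal to $0$ on $[0,\frac12]$ and to $1$ on $[3,\infty)$, with $\psi'>0$ on $[1,2]$. Set $\psi_r(y)=\psi(|y|/r)$. For $g\in\mathcal C^2(\S^1)$, extended $1$-homogeneously, let $J_g(r)=\int\partial_\tau g\,\partial_\tau\psi_r\,d\mu$. For $r<R$, the test field $(\psi_r-\psi_R)\nabla g$ gives
\[
J_g(R)-J_g(r)=\int(\psi_r-\psi_R)\big(D^2g(\tau,\tau)+H\cdot\nabla g\big)\,d\mu .
\]
For $g=|y|$ we have $D^2g(\tau,\tau)=\omega^2/|y|$ and $J_g(r)=r^{-1}\int\psi'(|y|/r)(1-\omega^2)\,d\mu\ge0$. Therefore $\omega^2/|y|$ is integrable near $0$, and $\mu(B_{2r}\setminus B_r)\le\Lambda r$. For general $g$ we have $|D^2g(\tau,\tau)|\le\Lambda\omega^2/|y|$, so $J_g(r)$ has a limit as $r\to0$.

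By Allard's theorem, the blow-ups subconverge to varifolds which are stationary in $\R^2\setminus\{0\}$ and have $\omega=0$. Testing with radial fields shows that the weight of such a varifold is $dr\otimes C$ in polar coordinates. By integrality, $C$ is a cone or zero. Since $\int g\,dC=\lim_{r\to0}J_g(r)$ for all $g$, the limit is unique. The lower bound in \eqref{eq:mono} now shows that near $0$ the support of $\mu$ lies in arbitrarily thin sectors around the rays of $C$.

\step2 Fix a ray of $C$, say the positive $t$-axis, with multiplicity $m$. From now on we consider only the part of $V$ in the corresponding sector. We claim that $\tau_2\to0$ essentially uniformly as $t\to0$. Let $\zeta\ge0$ be a cut-off function and test with $(0,\zeta\,h(s))$, where $h$ is smooth and $h(0)=0$. This gives
\[
\Big|\int\zeta h'(s)\tau_2^2\,d\mu\Big|\le A\|h'\|_{L^1},\qquad A=\int\big(|\nabla\zeta||\tau_2|+\zeta|H|\big)\,d\mu .
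\]
By the coarea formula, the sum of $\zeta\theta|\tau_2|$ along almost every horizontal line is at most $A$. Hence $|\tau_2|\le A$ holds $\mu$-a.e.\ on $\{\zeta=1\}$. If $\zeta$ localizes to $t\in[r,2r]$ with $|\nabla\zeta|\le\Lambda/r$, then $A\to0$ as $r\to0$ by Step 1. This proves the claim.

\step3 We construct the graphs. By \eqref{eq:flux} the flux has a limit at $t=0$, and by Step 1 this limit is $(m,0)$. Fix $\delta>0$ with $(m+1)\delta^2<1/4$. On a short interval $(0,r)$ we then have $|\tau_2|\le\delta$, and almost every vertical line carries a total multiplicity at most $m+1$.

Let $Q$ be a rectangle whose horizontal sides avoid the support, and let $N_Q(t)$ be the sum of $\theta$ over $Q\cap(\{t\}\times\R)$. This integer differs by less than $1/4$ from the first component of the flux in $Q$, which is continuous. So $N_Q$ is a.e.\ constant. For the whole sector the constant is $m$.

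Step 1 applies at every point $y=(t_0,s_0)$ of the support, and shows that near $y$ the support lies in $\{|s-s_0|\le2\delta|t-t_0|\}$. Thus $N_Q$ has the same value $n(y)\ge1$ for all small squares $Q$ centered at $y$. The numbers $n(y)$ add up to $N_Q$ along every vertical section of any rectangle $Q$ as above, and $n=\theta$ almost everywhere. List the points above $t$, each $n(y)$ times, as $f_1(t)\le\dots\le f_m(t)$. For every $t_0$ and all $t$ close to $t_0$ we get $|f_k(t)-f_k(t_0)|\le2\delta|t-t_0|$. Hence the $f_k$ are $2\delta$-Lipschitz, and their graphs add up to $V$ in the sector.

\step4 Let $V$ be stationary. Then the flux is constantly $(m,0)$. As it is a sum of $m$ unit vectors, all slopes vanish, and $V$ is a cone near each of its points. If $V$ has linear growth, \eqref{eq:monoid} gives $\int\omega^2/|y|\,d\mu<\infty$, and Steps 1--3 apply with $r\to\infty$. Outside a large ball, $V$ is therefore a finite sum of half-lines. So $V$ is a net.
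\end{proof}

\subsection{Approximation by networks}
A \emph{network} $\Gamma$ is a graph whose vertices, called nodes, are placed in the plane, and whose edges are immersed $H^2$ arcs. The arcs have multiplicity one and may cross or overlap. The cone of a node is formed by the outgoing unit tangents of its arcs. We denote by $\E(\Gamma)$ the sum of the energies of the arcs, and we also write $\Gamma$ for their union.

Lemma \ref{lem:structure} applies to a bundle $\B$ over $(a,b)$ also at its end points, where $T_y\B$ is one-sided. In particular the $f_k$ have one-sided derivatives everywhere in $[a,b]$.

\begin{lemma}\label{lem:bundle}
Let $\B$ be a bundle over $(a,b)$, let $M$ be the closure of its support, and let $\delta>0$. There is a finite network $\Gamma$ within Hausdorff distance $\delta$ of $M$, with $\E(\Gamma)\le\E(\B)+\delta$. Its nodes are distinct points of $M$ and include those above $a$ and $b$, and the cone of each node $y$ is $T_y\B$.
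\end{lemma}

\begin{proof}
Let $\tau^k$ and $H^k$ be the values of $\tau$ and $H$ along the $k$-th graph, and let $h(J)=\int_{J\times\R}|H|^2\,d\mu_\B$.

\step1 We measure the spread of the tangents and their mean slope by
\[
\sigma^2=m^2-|F|^2=\sum_{k<l}|\tau^k-\tau^l|^2,\qquad\lambda=F_2/F_1 .
\]
Both $\sigma\ge0$ and $\lambda$ are continuous on $[a,b]$, and $\int_J|\lambda'|^2\le\Lambda h(J)$. Since $H^k\perp\tau^k$,
\[
|F\cdot H^k|=|(F-m\tau^k)\cdot H^k|\le\Lambda\sigma|H^k| .
\]
By \eqref{eq:flux}, $|(\sigma^2)'|\le\Lambda\sigma\sum_k|H^k|$. So if $\sigma$ vanishes at an end point $t_0$ of an interval $J$, then $\sigma\le\Lambda\int_J\sum_k|H^k|$ on $J$. It follows that
\begin{equation}\label{eq:decay}
\|f_k'-\lambda(t_0)\|_{L^\infty(J)}\le\Lambda\,|J|^{1/2}h(J)^{1/2}.
\end{equation}

\step2 We argue by induction on $m$. Consider the closed set
\[
Z=\{t\in[a,b]:\ f_1(t)=f_m(t),\ \sigma(t)=0\},
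\]
which is all of $[a,b]$ if $m=1$. If $t\notin Z$, then either there are several points above $t$, or each one-sided tangent cone has several rays. On a short interval on either side of $t$, the bundle therefore splits into disjoint bundles with fewer graphs. By compactness and the induction hypothesis, the lemma holds over every compact interval disjoint from $Z$.

\step3 Choose finitely many components of $[a,b]\setminus Z$, and one compact interval $I_j$ in each. If $a$ or $b$ is not in $Z$, we include it in some $I_j$. The rest of $[a,b]\setminus Z$ is a union of disjoint open intervals $J$, each with an end point in $Z$. We can make $\sum_J(|J|+h(J))$ as small as we wish. Over the $I_j$ we use Step 2.

On each $J$, let $g_k$ be the cubic polynomial with the same values and one-sided derivatives as $f_k$ at the two ends. On $Z$ let $g_k=f_k$. By \eqref{eq:decay},
\[
\int_J|g_k''|^2\,dt\le\Lambda h(J),\qquad\text{and}\qquad |g_k'|\le\Lambda,\quad|g_k-f_k|\le\Lambda|J|\quad\text{on }J.
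\]
Let $L$ be one of the finitely many components of $(a,b)\setminus\bigcup_jI_j$. The function $g_k$ is Lipschitz on $L$, and $g_k'=f_k'=\lambda$ a.e.\ on $Z$. On each $J$, the difference $g_k'-\lambda$ vanishes at the ends that lie in $Z$, and its derivative has squared $L^2$ norm at most $\Lambda h(J)$. Summing over $J$, we find that $g_k\in H^2(L)$ and $g_k''=\lambda'$ a.e.\ on $Z$.

On $Z$ we have $F=m\tau$, so \eqref{eq:flux} shows that the graph of $g_k$ has curvature $H$ almost everywhere above $Z$. The $m$ graphs thus have the same energy as $\B$ above $Z$, and energy at most $\Lambda\sum_J(|J|+h(J))$ above the intervals $J$. Together with the networks over the $I_j$, they form the required $\Gamma$.
\end{proof}

We call a finite network \emph{regular} if its nodes are distinct points and its arcs are smooth, embedded, straight near their ends, and meet only at common ends. One exception is allowed: the arcs leaving a node $p$ in the same direction $e$ share a segment $p+[0,r]e$, and continue as disjoint graphs over $p+(r,2r]e$.

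\begin{proposition}\label{prop:approx}
For every crack $(V,X)$ there are regular networks $\Gamma_n$ such that:

(a) the cone of each node in $\overline\Om\setminus X$ is symmetric, or equals $T_xV$ for some $x\in K\setminus X$;

(b) $\limsup_n\E(\Gamma_n)\le\E(V)$;

(c) the sets $\Gamma_n\cup X\cup\Om^c$ have a bounded number of components and converge to $K\cup\Om^c$ in the Hausdorff distance.
\end{proposition}

\begin{proof}
We make three successive modifications, each with arbitrarily small errors in energy and in Hausdorff distance.

\step1 Cover $K$ by a locally finite family of balls, whose doubles lie in $\Om$, avoid $X$ except possibly at the center, and are described by Lemma \ref{lem:structure}. Since $\HH^1(K)<\infty$, we may assume that each boundary circle meets $K$ in a finite set. Let $Y$ consist of these points and of the centers. Each component of $K\setminus Y$ lies in a bundle of one of the balls, and we choose one. Cut this bundle along the vertical lines through the points of $Y$ in the closed ball. Over each resulting interval its connected components are again bundles. Up to finitely many points, our component of $K\setminus Y$ is a finite union of them.

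So $V$ is a locally finite sum of bundles that meet only at their ends. Apply Lemma \ref{lem:bundle} to each of them with summable errors, and identify the common ends. We obtain a network, locally finite in $\Om$, in which every node $x$ has cone $T_xV$.

\step2 We make the network finite. Let $d=\dist(\cdot,\Om^c)$, and let $t>0$ be small, with $d>t$ on $X$. Call an arc inner if it meets $\{d\ge t\}$, and outer otherwise. There are finitely many inner arcs, and the total length of the outer arcs tends to zero with $t$. Consider the components of the graph formed by the outer arcs, and discard those that share no node with an inner arc.

Each of the finitely many remaining components has small diameter, so it lies in a chart where $\Om$ is the subgraph of a Lipschitz function. Translate it by a small amount $s$ in the outward vertical direction of this chart. Deform the adjacent inner arcs so that they follow, by a translation near their ends. The cones do not change, and the energy changes by $o(1)$ as $s\to0$. A translated point lies in $\overline\Om$ only if it comes from $\{d\ge cs\}$. Hence only finitely many arcs now meet $\overline\Om$, and we discard the others. The nodes in $\overline\Om$ keep all their arcs.

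\step3 Move the nodes outside $X$ slightly, keeping their cones, so that all nodes are distinct. Approximate each arc in $H^2$ by a smooth arc which is straight near its ends, with the same end points and end directions. Separate the arcs with a common initial segment by small ordered bumps. After a further generic perturbation, the remaining intersections are finitely many transversal double points. Straighten the arcs near these points and declare them nodes. Their cones are symmetric.

It remains to count the components in (c). The set $X\cup\Om^c$ has finitely many. A component that avoids this set has only balanced nodes, so it carries a varifold with curvature in $L^2$ in $\R^2$. By \eqref{eq:mono} with $r=2$, its energy is at least $4\min\{1,\min\phi\}$. The number of such components is therefore bounded.
\end{proof}

\section{Free junctions}\label{sec:free}

\subsection{Tangent cones of limit interfaces}

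\begin{proposition}\label{prop:necessary}
If $V$ is a limit varifold as in Theorem \ref{thm:RS}, then $T_xV\in\F_\infty$ for every $x\in\Supp(\mu_V)$.
\end{proposition}

\begin{proof}
Let $C=T_xV=\sum_im_i\delta_{e_i}$, which is balanced. We argue by induction on $n=|C|$, for all limit varifolds at once. Flat cones lie in $\F_1$, so we assume that $C$ is not flat. By rescaling and a diagonal argument, there are $\eps_j\to0$ and functions $v_j$ on $B_2$ whose measures satisfy $\mu_j\wto\mu_C$ and $\alpha_j(B_2)\to0$.

\step1 We locate the smallest scale at which $v_j$ resembles $C$. For $z\ne0$, the cone $z+C$ is not contained in $C$ near $z$. By compactness and homogeneity, there is $\kappa\ge1$ such that for all $\sigma>0$,
\begin{equation}\label{eq:kappa}
|z|\le\tfrac12\ \text{ and }\ \dist(\cdot,C)\le\sigma\text{ on }(z+C)\cap B_1\quad\Longrightarrow\quad|z|\le\kappa\sigma .
\end{equation}
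Choose smooth functions $\chi_i:\S^1\to[0,1]$ with disjoint supports and $\chi_i=1$ near $e_i$, and extend them $0$-homogeneously. Let $D$ be a conical neighborhood of $\bigcup_i\Supp(\nabla\chi_i)\setminus\{0\}$ that makes a positive angle with all rays of $C$. Then fix $\sigma>0$ small in terms of $C$, $\kappa$ and $D$. In particular we require $\kappa\sigma\le1/16$ and $(n+\frac12)/(1-2\kappa\sigma)<n+1$.

Call a ball $B_r(y)$ \emph{good} for $v_j$ if
\[
\mu_j(B_r(y))\le(n+\tfrac12)r\qquad\text{and}\qquad\dist(\cdot,y+C)\le\sigma r\ \text{ on }\{|v_j|\le\tfrac34\}\cap B_r(y).
\]
A \emph{chain} is a sequence of good balls $B_{2^{-l}}(y^l)$, $0\le l\le k$, with $y^0=0$, $|y^{l+1}-y^l|\le\kappa\sigma2^{-l}$ and $2^{-k}\ge\eps_j$. Let $B_{r_j}(x_j)$ be the last ball of a longest chain. By Theorem \ref{thm:RS}(b), each fixed ball $B_{2^{-l}}(0)$ is good for large $j$, so $r_j\to0$. Since $|y^l-x_j|\le2\kappa\sigma2^{-l}$ and $\sigma$ is small,
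\begin{equation}\label{eq:neck}
\begin{aligned}
\mu_j(B_r(x_j))&\le\Lambda r&&\text{for }r_j\le r\le\tfrac12,\\
|v_j(x_j+y)|&>\tfrac34&&\text{for }y\in D,\ r_j\le|y|\le\tfrac12 .
\end{aligned}
\end{equation}

\step2 We show that the force carried by each ray is conserved down to the scale $r_j$. The stress tensor
\[
S_j=\frac1{c_0}\Big[\Big(\frac{\eps_j}2|\nabla v_j|^2+\frac{W(v_j)}{\eps_j}\Big){\rm Id}-\eps_j\nabla v_j\otimes\nabla v_j\Big]
\]
satisfies $c_0\operatorname{div}S_j=f_j\nabla v_j$. Hence $\int_{B_1}|\operatorname{div}S_j|\le\Lambda(\alpha_j(B_1)\mu_j(B_1))^{1/2}\to0$. By Theorem \ref{thm:RS}(a), $S_j\wto\tau\otimes\tau\,\mu_C$. Let $\psi$ be smooth, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$, and put
\[
\Phi_j^i(r)=\int\chi_i(y)\,S_j(x_j+y)\nabla\big[\psi(|y|/r)\big]\,dy .
\]
As $|x_j|\le2\kappa\sigma$, on the annulus $\frac18\le|y|\le\frac14$ the function $\chi_i$ equals $1$ near the $i$-th ray of $C-x_j$ and $0$ near the others. Thus $\Phi^i_j(1/4)\to m_ie_i$.

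Now integrate $\operatorname{div}S_j(x_j+y)$ against $\chi_i(y)(\psi(|y|/r)-\psi(4|y|))$. By \eqref{eq:neck} and \eqref{eq:wells} with $\delta=1/4$, the term containing $\nabla\chi_i$ contributes at most $\Lambda\eps_j^2/\varrho^2$ on a dyadic annulus of radius $\varrho$. Summing over the annuli gives
\begin{equation}\label{eq:force}
|\Phi_j^i(r)-m_ie_i|\le o(1)+\Lambda(\eps_j/r)^2\qquad\text{for }4r_j\le r\le\tfrac18 .
\end{equation}

\step3 Consider $v_j(x_j+r_j\,\cdot)$, and assume that $\eps_j/r_j\to\eps_*\in[0,1]$. If $\eps_*>0$, then \eqref{eq:neck} and elliptic estimates bound these functions in $H^2_{\rm loc}$. They subconverge, locally uniformly and in $H^1_{\rm loc}$, to $U(\cdot/\eps_*)$, where $U$ is an entire solution with linear energy growth. If $\eps_*=0$, Theorem \ref{thm:RS} gives a stationary limit varifold $N$ with linear growth. By Lemma \ref{lem:structure}, it is a net or zero.

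In both cases let $C'$ be the cone at infinity of the limit, possibly zero. The mass bounds along the chain give $|C'|\le(n+\frac12)/(1-2\kappa\sigma)$, so $|C'|\le n$. Take $r=Rr_j$ in \eqref{eq:force}, and let $j\to\infty$ and then $R\to\infty$. We find $\int\chi_i(e)\,e\,dC'(e)=m_ie_i$. Hence $\int\chi_i\,dC'\ge m_i$, with equality only if $\chi_iC'=m_i\delta_{e_i}$. Summing over $i$ gives $C'=C$. If $\eps_*>0$, we conclude that $C\in\F_0$.

\step4 Let $\eps_*=0$. We claim that $N$ is not a translate $z+C$. Suppose that it is. After rescaling, the balls of the chain subconverge to balls $B_{2^l}(z_l)$, with $z_0=0$ and $|z_l-z_{l-1}|\le\kappa\sigma2^l$. By \eqref{eq:wells}, the part of $N$ in $B_{2^l}(z_l)$ lies within distance $\sigma2^l$ of $z_l+C$. For large $l$ we have $|z-z_l|\le2^{l-1}$. Then \eqref{eq:kappa} gives $|z-z_l|\le\kappa\sigma2^l$, and therefore $|z-z_{l-1}|\le2^{l-2}$. Descending to $l=0$, we obtain $|z|\le\kappa\sigma$. By Theorem \ref{thm:RS}, the ball $B_{r_j/2}(x_j+r_jz)$ is good for large $j$. It extends the longest chain, a contradiction.

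So $N$ is not a cone about any point. Letting $r\to\infty$ in \eqref{eq:monoid}, we see that all its tangent cones have fewer than $n$ branches. They lie in $\F_\infty$ by the induction hypothesis, and only finitely many are not flat. Hence $C\in\F_\infty$.
\end{proof}

\subsection{Construction of free junctions}
Let $\ell=2\eps|\log\eps|$. As in \cite{DMR,BBG}, we cut off the tails of $q(t/\eps)$ on $\ell/2\le|t|\le\ell$. This gives a smooth odd function $q_\eps:\R\to[-1,1]$, equal to $1$ for $t\ge\ell$, such that
\[
\big|\partial_t^i\big(q_\eps(t)-q(t/\eps)\big)\big|\le\Lambda\eps^{2-i}\qquad\text{for }i=0,1,2.
\]
Let $\Sigma=\Sigma_\eps$ be a union of smooth curves that are at least $3\ell$ apart, with $\ell\|H_\Sigma\|_\infty\to0$. A \emph{layer function} of $\Sigma$ is a continuous function equal to $\pm q_\eps(d)$ within distance $\ell$ of each curve, where $d$ is the signed distance, and to $\pm1$ elsewhere. For such a function, $f_\eps=\mp\eps q_\eps'(d)\Delta d+O(\eps)$ in the layers and $f_\eps=0$ outside. Integrating in normal coordinates and using \eqref{eq:phieps}, we get
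\begin{equation}\label{eq:layers}
\begin{gathered}
\int d\mu_\eps\le(1+o(1))\HH^1(\Sigma),\qquad\int\phi_\eps(\nabla v_\eps)\,d\mu_\eps\le\int_\Sigma\big(\phi(\nu_\Sigma)+o(1)\big)\,d\HH^1,\\
\int d\alpha_\eps\le\int_\Sigma\big((1+o(1))|H_\Sigma|^2+o(1)\big)\,d\HH^1 .
\end{gathered}
\end{equation}
The \emph{stack} of a segment, half-line or line of multiplicity $m$ consists of its $m$ parallel copies at signed distances $4\ell(i-\frac{m+1}2)$, $1\le i\le m$. It does not depend on the orientation. Finally let
\[
R_k=\eps^{(5/8)^{k+1}},\qquad\text{so that}\qquad R_{k-1}R_k=\eps^{b_k}.
\]

\begin{lemma}\label{lem:model}
Let $0\le k<\infty$ and $C\in\F_k$. For small $\eps$ there is a smooth function $v_\eps:\R^2\to[-1,1]$ which, outside $B_{2R_k}$, is a layer function of the stacks of the rays of $C$, and which satisfies $(\mu_\eps+\alpha_\eps)(B_{2R_k})\to0$. If $k\ge1$ and all multiplicities of $C$ are even, we can take $v_\eps=1$ between the stacks, and then
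\[
\LL^2(\{v_\eps\ne1\}\cap B_{2R_k})\le\Lambda\eps^{b_k}.
\]
\end{lemma}

\begin{proof}
We use induction on $k$. Put $L=\ell$ if $k=0$, and $L=R_{k-1}$ otherwise.

\step1 We first find a constant $A$ and a function with $(\mu_\eps+\alpha_\eps)(B_{AL})\to0$ which, outside $B_{AL}$, is a layer function of $|C|$ half-lines. These half-lines have the directions prescribed by $C$, are at least $4\ell$ apart, and lie within distance $AL$ of the corresponding rays.

Let $k=0$, and let $U$ be an entire solution with blow-down $C$. Consider the annulus $A\ell/2\le|x|\le A\ell$ with $A$ large. By Proposition \ref{prop:entire}, $U(\cdot/\eps)$ differs there from a layer function of the half-lines $\eps a_ie_i^\perp+\R^+e_i$ by $O(\eps^2)$, and the derivatives of order $j\le2$ differ by $O(\eps^{2-j})$. Interpolate between the two functions with a radial cut-off. Then $f_\eps=O(\eps)$ in $B_{A\ell}$ and $\mu_\eps(B_{A\ell})=O(\ell)$.

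Let $k\ge1$, and let $N$ be a net with cone $C$ at infinity and with nonflat tangent cones in $\F_{k-1}$. Dilate $N$ by a large multiple of $L$, so that the balls of radius $3L$ around its nonflat points are disjoint and meet only the adjacent edges. Replace each edge by its stack, and insert in each ball the function given by the induction hypothesis. The layers match exactly. Each ball is left by an even number of layers, because the sign alternates along its boundary. The complementary regions can therefore be colored $\pm1$ so that the color changes across each layer. We choose the signs of the inserted functions accordingly. The energy bound follows from \eqref{eq:layers}.

\step2 Between the distances $R_k/2$ and $R_k$ along each ray, we bend the parallel half-lines into the stack of that ray. To do so we interpolate their offsets in increasing order, using one cut-off function. The curves stay $3\ell$ apart and have curvature $O(L/R_k^2)=o(1/\ell)$. By \eqref{eq:layers}, this adds at most $\Lambda(R_k+L^2/R_k^3)$ to the energy. The quotient $L^2/R_k^3$ equals $4\eps^{1/8}|\log\eps|^2$ for $k=0$ and $R_{k-1}^{1/8}$ for $k\ge1$, so it tends to zero.

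At distance more than $\Lambda L$ from the rays, the resulting function is $\pm1$. If all multiplicities are even, its sign is the same in all sectors, and we choose it positive. The area in question is then at most $\Lambda LR_k$.
\end{proof}

\subsection{Junctions with at most five branches}

\begin{proof}[Proof of Theorem \ref{thm:five}]
The cone at infinity of a stationary varifold is balanced, so free cones are balanced. If $C$ is symmetric, $2C$ is the cone at infinity of a family of distinct lines, no three of which are concurrent. By \cite{KLP}, $2C\in\F_1$. It remains to show that a free cone with $|C|\le5$ is symmetric.

\step1 To every $C'\in\F_\infty$ we attach a finite, possibly empty, family $(C_p)_{p\in P}$ of nonsymmetric cones of $\F_0$. The directions of each $C_p$ are divided into \emph{ends} and \emph{links}, in such a way that:
\begin{itemize}
\item[(a)] $C'$ is the sum of all the ends and of a symmetric cone, possibly zero;
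\item[(b)] for every $\delta>0$ there are distinct points $(x_p)_{p\in P}$ such that each link of $p$ makes an angle less than $\delta$ with $x_{p'}-x_p$, for some $p'\ne p$.
\end{itemize}
For $C'\in\F_0$, we take $P$ empty if $C'$ is symmetric, and otherwise $C'$ itself without links.

Let $C'\in\F_{k+1}$ come from a net $N$. Let $P$ be the disjoint union of the families $P_z$ attached to the nonflat tangent cones $T_zN$. Split the edges of $N$ into strands of multiplicity one. By (a) for $T_zN$, each strand leaving $z$ can be either assigned to an end of $P_z$ or paired with an opposite strand. Start from an end of $P_z$ and follow the paired strands along a straight line. If we reach an end of some $P_{z'}$, we declare both to be links. Otherwise we reach infinity, and the direction remains an end. The unused strands form whole lines, which proves (a). For (b), place $p\in P_z$ at $z+s\,x_p^z$, where $x_p^z$ are the points for $T_zN$ and $s>0$ is small.

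A balanced cone with two or four branches is symmetric, since four unit vectors with sum zero are the sides of a rhombus. By Proposition \ref{prop:entire}, each $C_p$ therefore consists of at least six distinct directions.

\step2 Apply Step 1 to $C'=2C$, where $|C|\le5$. By (a), it suffices to show that $P$ is empty. Let $n_p$ be the number of ends of $p$, and let $\rho_p\in\R^2$ be their sum. The ends of $p$ are distinct directions of $C$, and $C$ is balanced. Hence
\[
n_p\le5,\qquad|\rho_p|\le\min\{n_p,5-n_p\},\qquad\sum_pn_p\le10 .
\]
Moreover, $p$ has at least $6-n_p\ge1$ links, and they add up to $-\rho_p$.

Suppose that $P$ is not empty. Then it has at least two elements. Let $x_p$ be an extreme point of the convex hull of the points in (b), with exterior angle $\vartheta_p\in(0,\pi]$. Each link of $p$ makes an angle at most $(\pi-\vartheta_p)/2+\delta$ with the inner bisector at $x_p$. Projecting the links on this bisector, we obtain
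\[
\sin\Big(\frac{\vartheta_p}2-\delta\Big)\le\frac{\min\{n_p,5-n_p\}}{6-n_p}.
\]
For $n_p=0,\dots,5$ the right-hand side equals $0,\frac15,\frac12,\frac23,\frac12,0$. In each case it is at most $\sin(n_p\pi/12)$, so $\vartheta_p\le n_p\pi/6+2\delta$. The exterior angles add up to $2\pi$, whence
\[
2\pi\le\frac{10\pi}6+2\delta\,\#P .
\]
Since $P$ does not depend on $\delta$, this is impossible for small $\delta$.
\end{proof}

\begin{remark}
Every $C\in\F_0$ is free, because $C$ and a generic translate of $C$ meet only in simple crossings. Together with Step 1, this shows that all free cones are symmetric if and only if all cones of $\F_0$ are. From six branches on, the classification of free junctions is thus tied to that of the ends of entire solutions.
\end{remark}

\section{Phase field approximation of the Mumford-Shah functional with curvature}\label{sec:gamma}

\subsection{Proof of Theorem \ref{thm:main}: compactness and the lower bound}
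Consider a sequence of bounded energy. The penalization gives $v_\eps,w_\eps\to1$ in $L^2(\Om)$. Along a subsequence, $G_\eps[w_\eps]$ converges weakly* in $\Om$ to a finite measure. Let $X$ be the set of its atoms of mass at least $4\pi$. Then
\[
\gamma\HH^0(X)\le\liminf_{\eps\to0}\frac\gamma{4\pi}G_\eps[w_\eps](\Om),
\]
and $w_\eps\to1$ locally uniformly in $\Om\setminus X$ by Proposition \ref{prop:point}.

It follows that $\mu_\eps+\alpha_\eps$ is locally bounded in $\Om\setminus X$. By Theorem \ref{thm:RS}(c), the limit varifold is of the form $2V$ with $V$ integral. Theorem \ref{thm:RS}(a) and Lemma \ref{lem:wells}, applied on an exhaustion of $\Om\setminus X$, give
\[
\E(V)\le\liminf_{\eps\to0}\Big(\frac12\int_\Om\phi_\eps(\nabla v_\eps)\,d\mu_\eps+\frac18\int_\Om(1+w_\eps)^2\,d\alpha_\eps\Big).
\]
So $(V,X)$ is a crack. By Proposition \ref{prop:necessary}, $2T_xV\in\F_\infty$ for all $x\in K\setminus X$.

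By Theorem \ref{thm:RS}(b), $v_\eps\to1$ locally uniformly in $\Om\setminus K$. Hence $\nabla u_\eps$ is bounded in $L^2_{\rm loc}(\Om\setminus K)$. Since $\LL^2(K)=0$, a bound on $u_\eps$ in $L^2(\Om)$ gives compactness in $L^1(\Om)$. If $u_\eps\to u$ in $L^1(\Om)$, then $u\in H^1_{\rm loc}(\Om\setminus K)$ and
\[
\int_{\Om\setminus K}|\nabla u|^2\,dx\le\liminf_{\eps\to0}\frac14\int_\Om(1+v_\eps)^2|\nabla u_\eps|^2\,dx .
\]
Starting from a subsequence that realizes the lower limit and adding the three inequalities, we obtain (i).\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:main}: the upper bound}
Let $\mathcal G^+(u)$ be the upper $\Gamma$-limit at $(u,1,1)$. It is lower semicontinuous on $L^1(\Om)$ and is attained by a sequence. Let $k\ge1$ be finite with $\eps^{b_k}/\eta_\eps\to0$. Note that $b_1=65/64$, so $k=1$ is allowed by \eqref{eq:scaling}.

Let $X\subset\Om$ be finite. Let $\Gamma$ be a regular network such that the cone $C_p$ of each node $p\in\overline\Om\setminus X$ satisfies $2C_p\in\F_k$. We first prove that for $u\in H^1(\Om\setminus\Gamma)$,
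\begin{equation}\label{eq:upper}
\mathcal G^+(u)\le\int_{\Om\setminus\Gamma}|\nabla u|^2\,dx+\E(\Gamma)+\gamma\HH^0(X).
\end{equation}

\step1 We separate the arcs. If $m$ arcs leave a node in the same direction, number them in the order of the graphs into which they split. Shift the $j$-th one along its normal by $4\ell(2j-m-1)$, on a fixed initial portion that extends beyond the common segment. Along the middle of each arc, interpolate smoothly between the shifts at its two ends. Let $\Sigma_\eps$ be the union of the shifted curves. They converge smoothly to the arcs. Outside balls of radius $\Lambda\ell$ around the nodes they are at least $8\ell$ apart. Near the splitting points this holds because the signed distances to ordered graphs are ordered.

\step2 We define the phase fields. Away from the nodes, let
\[
\bar v_\eps=q_\eps\big(\dist(\cdot,\Sigma_\eps)-2\ell\big).
\]
This is a layer function with two layers along each arc. Near a node $p$, its layers are the stacks of the rays of $p+2C_p$. If $p\in\overline\Om\setminus X$, we insert in $B_{2R_k}(p)$ the function of Lemma \ref{lem:model} for $2C_p$. At the other nodes we replace $\bar v_\eps$ by $1+\zeta(\bar v_\eps-1)$. Here $\zeta$ is a smooth cut-off with $|\nabla\zeta|\le2/\eps$, equal to $0$ in $B_{\beta_\eps/2}(p)$ and to $1$ outside $B_{\beta_\eps/2+\eps}(p)$. In the transition annulus, $\bar v_\eps\neq1$ only on an area $O(\eps\ell)$. The cut-off therefore adds $O(\ell)$ to $\mu_\eps$.

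Let $\bar w_\eps=q_\eps(\dist(\cdot,X)-\beta_\eps)$, with $\bar w_\eps=1$ if $X=\emptyset$. Since $\ell/\beta_\eps\to0$, each transition annulus lies either in $\{\bar w_\eps=-1\}$ or outside $\Om$. So \eqref{eq:layers} and Lemma \ref{lem:model} give
\[
\limsup_{\eps\to0}\Big(\frac12\int_\Om\phi_\eps(\nabla\bar v_\eps)\,d\mu_\eps[\bar v_\eps]+\frac18\int_\Om(1+\bar w_\eps)^2\,d\alpha_\eps[\bar v_\eps]\Big)\le\E(\Gamma).
\]
Applied to circles of radius $\beta_\eps$, \eqref{eq:layers} also gives $\limsup G_\eps[\bar w_\eps](\Om)\le4\pi\HH^0(X)$. The penalization terms are at most $\Lambda(\ell+\eps^{b_k}+\beta_\eps^2)/\eta_\eps$, which tends to zero.

\step3 We define the displacement. Let $K_\eps$ be the part of $\Sigma_\eps$ at distance at least $3R_k+\beta_\eps$ from the nodes. It has one component for each arc, and it converges to $\Gamma$ in the Hausdorff distance. Theorem \ref{thm:mosco} gives $\tilde u_\eps\in H^1(\Om\setminus K_\eps)$ with $\tilde u_\eps\to u$ and $\nabla\tilde u_\eps\to\nabla u$ in $L^2$. We have $\bar v_\eps=-1$ in a neighborhood of $K_\eps$. Multiply $\tilde u_\eps$ by a cut-off function that vanishes near $K_\eps$ and equals $1$ outside this neighborhood. We obtain $\bar u_\eps\in H^1(\Om)$ with $\bar u_\eps\to u$ in $L^2(\Om)$ and
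\[
\frac14\int_\Om(1+\bar v_\eps)^2|\nabla\bar u_\eps|^2\,dx\le\int_{\Om\setminus K_\eps}|\nabla\tilde u_\eps|^2\,dx .
\]
This proves \eqref{eq:upper}.

\step4 Let $u\in L^1(\Om)$, and let $(V,X)$ be a competitor for $\Gb_k(u)$ with finite energy. By truncation and the lower semicontinuity of $\mathcal G^+$, we may assume that $u$ is bounded, so that $u\in H^1(\Om\setminus K)$. Let $\Gamma_n$ be given by Proposition \ref{prop:approx}. Finite sets are removable for $H^1$, so Theorem \ref{thm:mosco} gives $u_n\in H^1(\Om\setminus\Gamma_n)$ with $u_n\to u$ and $\nabla u_n\to\nabla u$ in $L^2$. The doubles of symmetric cones belong to $\F_1$, and hence \eqref{eq:upper} applies to $(u_n,\Gamma_n)$. Therefore
\[
\mathcal G^+(u)\le\liminf_{n\to\infty}\mathcal G^+(u_n)\le\int_{\Om\setminus K}|\nabla u|^2\,dx+\E(V)+\gamma\HH^0(X),
\]
which proves (ii). If $(V,X)$ is a competitor for $\Gb_\infty(u)$, each $\Gamma_n$ has finitely many nodes, so it satisfies the assumption of \eqref{eq:upper} for some finite $k=k(n)$. Under the hypothesis of (iii) every finite $k$ is allowed, and the same argument proves (iii).\hfill$\Box$

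\subsection{Proof of Theorem \ref{thm:smooth}}
Let $(V,X)$ be a competitor for $\Gb_\infty(u)$. Since $u\in H^1_{\rm loc}(\Om\setminus K)$, the set $K$ contains $\HH^1$-almost all of $\Gamma$. Thus the measure $\lambda=\mu_V-\HH^1\restr\Gamma$ is nonnegative, and by locality
\begin{equation}\label{eq:excess}
\E(V)=\E(\Gamma)+\int\big(\phi(\nu_V)+|H_V|^2\big)\,d\lambda .
\end{equation}
The Dirichlet term is the same for all competitors.

(i) Let $P^*$ be the set of end points in $\Om$ that are not free. Free cones are balanced, so $(\Gamma,P^*)$ is a competitor. This gives one inequality. For the other, choose $r\in(0,1]$ such that the balls $B_r(p)$, $p\in P^*$, are disjoint, lie in $\Om$, and satisfy
\[
\frac{\HH^1(\Gamma\cap B_r(p))}r+\frac r4\int_{\Gamma\cap B_r(p)}|H_\Gamma|^2\,d\HH^1\le|C_p|+\frac12 .
\]
Set $\gamma_0=\frac r2\min\{1,\min\phi\}$. Suppose that $B_r(p)$ contains no point of $X$. Then $T_pV$ is free and $T_pV\ge C_p$, so $|T_pV|\ge|C_p|+1$. Subtracting the last display from \eqref{eq:mono} yields
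\[
\frac12\le\frac1r\int_{B_r(p)}(1+|H_V|^2)\,d\lambda .
\]
Each ball therefore either contains a point of $X$ or contributes at least $\gamma_0$ to the last term of \eqref{eq:excess}. This proves the formula for $\gamma\le\gamma_0$.

Under the additional assumption, Theorem \ref{thm:five} shows that the free $C_p$ are exactly the symmetric ones, and that $(\Gamma,P^*)$ is a competitor for $\Gb_1(u)$. Hence $\Gb_1(u)=\Gb_\infty(u)$, and we conclude by Theorem \ref{thm:main}(i) and (ii).

(ii) The three radii with $X=\{0\}$ and the three full diameters with $X=\emptyset$ are competitors for $\Gb_1(u)$. Their energies are $3+\gamma$ and $6$. Conversely, a competitor for $\Gb_\infty(u)$ with $X\ne\emptyset$ has energy at least $3+\gamma$. If $X=\emptyset$, then $T_0V$ is free and contains the three directions of $\Gamma$. A symmetric cone containing them has at least six branches, so $|T_0V|\ge6$ by Theorem \ref{thm:five}. Now \eqref{eq:mono} with $r=1$ gives $\E(V)\ge6$. Thus $\Gb_1(u)=\Gb_\infty(u)=\min\{3+\gamma,6\}$.\hfill$\Box$

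\section{Appendix: entire solutions with linear energy growth}

We prove Proposition \ref{prop:entire}. Entire solutions satisfy $|U|\le1$ by the Keller-Osserman estimate, and $\frac12|\nabla U|^2\le W(U)$ by Modica's inequality \cite{Modica}. Since the stress tensor is divergence free, there is a function $\Psi$ with
\[
c_0D^2\Psi=\Big(W(U)-\frac12|\nabla U|^2\Big){\rm Id}+\nabla U\otimes\nabla U .
\]
It is convex, as observed by Smyrnelis \cite{Smyrnelis}.

We use the following facts from \cite[Theorems 1.1, 1.2 and Section 2]{Wang}, which require only linear energy growth. The blow-downs of $U$ converge to a unique balanced cone $\sum_im_i\delta_{e_i}$. The functions $\Psi(R\,\cdot)/R$ converge locally uniformly to a function $\Psi_\infty$, which is linear between consecutive rays and whose gradient jumps by $m_ie_i^\perp$ across the $i$-th ray. In closed sectors that avoid the rays, $1-|U|$ and the derivatives of $U$ decay exponentially. We must show that $m_i=1$ and prove the exponential convergence along the rays. The number of rays is then even, because $U$ changes sign across each of them.

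\step1 Choose coordinates $(t,s)$ such that a ray of multiplicity $m$ is the positive $t$-axis. Take $\lambda>0$ such that $\{|s|\le3\lambda t\}$ contains no other ray. After subtracting a linear function from $\Psi$, we have $\Psi_\infty=m|s|/2$ in this sector. By convexity,
\begin{equation}\label{eq:Psit}
\Psi_t\to0\quad\text{as }t\to\infty,\text{ uniformly for }|s|\le2\lambda t .
\end{equation}
Since $\Psi_{tt}\ge0$, it follows that $\Psi(t,0)$ is nonincreasing. On the half-lines $s=\pm\lambda t$, the exponential decay of $D^2\Psi$ gives $\nabla\Psi=(0,\pm m/2)+O(e^{-ct})$ and $\Psi=m\lambda t/2+O(1)$. Consequently
\begin{equation}\label{eq:hamilton}
\int_{-\lambda t}^{\lambda t}\Psi_{ss}\,ds\to m,\qquad\int_{-\lambda t}^{\lambda t}U_tU_s\,ds=O(e^{-ct}).
\end{equation}
These are the Hamiltonian identities of \cite{Gui}. An integration by parts also gives
\begin{equation}\label{eq:moment}
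\int_{-\lambda t}^{\lambda t}|s|\,\Psi_{ss}\,ds=2\Psi(t,0)+O(1)\le\Lambda .
\end{equation}

\step2 Let $U_\infty$ be a limit of translates $U(t_n+\cdot,s_n+\cdot)$, with $t_n\to\infty$ and $|s_n|\le\lambda t_n$. By \eqref{eq:Psit}, the translates of $\Psi_{tt}$ tend to zero in $L^1_{\rm loc}$. Hence
\[
\Big(W(U_\infty)-\frac12|\nabla U_\infty|^2\Big)+(\partial_tU_\infty)^2=0 .
\]
Both terms are nonnegative, so $U_\infty$ is $\pm1$ or $\pm q(s-a)$ for some $a$.

Take $s_n=0$. By \eqref{eq:moment}, the first identity in \eqref{eq:hamilton} passes to the limit and reads $\int_\R(\partial_sU_\infty)^2\,ds=mc_0$. Therefore $U_\infty=\pm q(s-a)$ and $m=1$. If instead $|s_n|\to\infty$, then \eqref{eq:moment} and the decay near $|s|=\lambda t$ force $U_\infty=\pm1$. So the set $\{|U|\le3/4\}$ meets the sector $\{|s|\le\lambda t\}$ only in a strip around the axis. The usual barrier argument gives $1-|U|+|\nabla U|\le\Lambda e^{-c|s|}$ in this sector.

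\step3 Let $\chi\in\mathcal C_c^\infty(-\lambda,\lambda)$ equal $1$ near $0$, and put $\psi=\chi(s/t)U_t$. Then $\Delta\psi=W''(U)\psi+O(e^{-ct})$. By Step 2 there are numbers $a(t)$ such that, as $t\to\infty$, the function $\chi U_s(t,\cdot)$ is $o(1)$-close in $L^2$ to $\pm q'(\cdot-a(t))$, and $W''(U)$ is uniformly $o(1)$-close to $W''(q(\cdot-a(t)))$ on the support of $\psi(t,\cdot)$. The second identity in \eqref{eq:hamilton} then gives
\[
\Big|\int\psi\,q'(s-a(t))\,ds\Big|\le o(1)\|\psi(t,\cdot)\|_{L^2}+\Lambda e^{-ct}.
\]
The operator $-\partial_s^2+W''(q)$ is nonnegative, its kernel is spanned by $q'$, and it has a spectral gap. For large $t$, the bounded function $z(t)=\int\psi^2\,ds$ therefore satisfies
\[
\frac12z''\ge\int\big(\psi_s^2+W''(U)\psi^2\big)\,ds-\Lambda e^{-ct}\ge cz-\Lambda e^{-ct}.
\]
By the maximum principle, $z$ decays exponentially. Elliptic estimates give $|U_t|\le\Lambda e^{-ct}$ in the sector. Integrating in $t$, we find that $U(t,s)$ converges exponentially to $\pm q(s-a)$ for some $a\in\R$. The convergence of the derivatives follows from the equation.\hfill$\Box$

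\begin{thebibliography}{99}

\bibitem{Allard} {\sc Allard, W.~K.} On the first variation of a varifold. {\em Ann. of Math. 95} (1972), 417--491.

\bibitem{AA} {\sc Allard, W.~K., and Almgren, Jr., F.~J.} The structure of stationary one dimensional varifolds with positive density. {\em Invent. Math. 34} (1976), 83--97.

\bibitem{AT} {\sc Ambrosio, L., and Tortorelli, V.~M.} On the approximation of free discontinuity problems. {\em Boll. Un. Mat. Ital. B (7) 6} (1992), 105--123.

\bibitem{BBG} {\sc Babadjian, J.-F., Buet, B., and Goldman, M.} Curvature penalization of strongly anisotropic interfaces models and their phase-field approximation. arXiv:2510.13275 (2025).

\bibitem{BeMu} {\sc Bellettini, G., and Mugnai, L.} Characterization and representation of the lower semicontinuous envelope of the elastica functional. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 21} (2004), 839--880.

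\bibitem{Bosch} {\sc Bosch, H.} A partial $\epsilon$-regularity theorem for integral stationary geodesic networks in $\mathbb R^n$. arXiv:2607.23872 (2026).

\bibitem{BM} {\sc Braides, A., and March, R.} Approximation by $\Gamma$-convergence of a curvature-depending functional in visual reconstruction. {\em Comm. Pure Appl. Math. 59} (2006), 71--121.

\bibitem{Brakke} {\sc Brakke, K.~A.} {\em The motion of a surface by its mean curvature}. Princeton University Press, 1978.

\bibitem{BMO} {\sc Bretin, E., Masnou, S., and Oudet, E.} Phase-field approximations of the Willmore functional and flow. {\em Numer. Math. 131} (2015), 115--171.

\bibitem{BV} {\sc Bucur, D., and Varchon, N.} Boundary variation for a Neumann problem. {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 29} (2000), 807--821.

\bibitem{CD} {\sc Chambolle, A., and Doveri, F.} Continuity of Neumann linear elliptic problems on varying two-dimensional bounded open sets. {\em Comm. Partial Differential Equations 22} (1997), 811--840.

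\bibitem{CM} {\sc Chodosh, O., and Mantoulidis, C.} The $p$-widths of a surface. {\em Publ. Math. Inst. Hautes \'Etudes Sci. 137} (2023), 245--342.

\bibitem{Coscia} {\sc Coscia, A.} On curvature sensitive image segmentation. {\em Nonlinear Anal. 39} (2000), 711--730.

\bibitem{DEP} {\sc Dal Maso, G., Ebobisse, F., and Ponsiglione, M.} A stability result for nonlinear Neumann problems under boundary variations. {\em J. Math. Pures Appl. 82} (2003), 503--532.

\bibitem{DFP} {\sc Dang, H., Fife, P.~C., and Peletier, L.~A.} Saddle solutions of the bistable diffusion equation. {\em Z. Angew. Math. Phys. 43} (1992), 984--998.

\bibitem{DMR} {\sc Dondl, P.~W., Mugnai, L., and R\"oger, M.} Confined elastic curves. {\em SIAM J. Appl. Math. 71} (2011), 2205--2226.

\bibitem{DW} {\sc Dondl, P.~W., and Wojtowytsch, S.} Uniform regularity and convergence of phase-fields for Willmore's energy. {\em Calc. Var. Partial Differential Equations 56} (2017); arXiv:1512.08641.

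\bibitem{Gui} {\sc Gui, C.} Hamiltonian identities for elliptic partial differential equations. {\em J. Funct. Anal. 254} (2008), 904--933.

\bibitem{KLP} {\sc Kowalczyk, M., Liu, Y., and Pacard, F.} The space of 4-ended solutions to the Allen-Cahn equation in the plane. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29} (2012), 761--781.

\bibitem{LM} {\sc Leonardi, G.~P., and Masnou, S.} Locality of the mean curvature of rectifiable varifolds. {\em Adv. Calc. Var. 2} (2009), 17--42.

\bibitem{Mant} {\sc Mantoulidis, C.} Allen-Cahn min-max on surfaces. {\em J. Differential Geom. 117} (2021), 93--135.

\bibitem{Modica} {\sc Modica, L.} A gradient bound and a Liouville theorem for nonlinear Poisson equations. {\em Comm. Pure Appl. Math. 38} (1985), 679--684.

\bibitem{Mugnai} {\sc Mugnai, L.} Gamma-convergence results for phase-field approximations of the 2D-Euler elastica functional. {\em ESAIM Control Optim. Calc. Var. 19} (2013), 740--753.

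\bibitem{NT} {\sc Nagase, Y., and Tonegawa, Y.} A singular perturbation problem with integral curvature bound. {\em Hiroshima Math. J. 37} (2007), 455--489.

\bibitem{RS} {\sc R\"oger, M., and Sch\"atzle, R.} On a modified conjecture of De Giorgi. {\em Math. Z. 254} (2006), 675--714.

\bibitem{Simon} {\sc Simon, L.} {\em Lectures on geometric measure theory}. Australian National University, Canberra, 1983.

\bibitem{Smyrnelis} {\sc Smyrnelis, P.} Gradient estimates for semilinear elliptic systems and other related results. {\em Proc. Roy. Soc. Edinburgh Sect. A 145} (2015), 1313--1330.

\bibitem{Wang} {\sc Wang, K.} Some remarks on the structure of finite Morse index solutions to the Allen-Cahn equation in $\mathbb R^2$. {\em NoDEA Nonlinear Differential Equations Appl. 24} (2017); arXiv:1506.00499.

\bibitem{WW} {\sc Wang, K., and Wei, J.} Finite Morse index implies finite ends. {\em Comm. Pure Appl. Math. 72} (2019), 1044--1119.

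\end{thebibliography}
\end{document}
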